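# The price of a weak bias in balanced allocations: exponents 1, 5/3 and 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los, Sauerwald and Sylvester proved that an allocation process with a constant bias towards bins of below-average load has gap $O(\log n)$, for any number of balls. They asked how the gap depends on the bias $\beta$ when $\beta\to0$. We answer this question. Under their weight-bias condition the worst-case gap is $\Theta(\beta^{-1}\log n)$. Under their probability-bias condition it is $\Theta(\beta^{-5/3}\log n)$, and it drops to $\Theta(\beta^{-1}\log n)$ for monotone processes. For a larger class, which contains their later and more general framework, it is $\Theta(\beta^{-2}\log n)$. The upper bounds hold for all $\beta\in(0,1]$, have exponential tails, and allow arbitrary initial loads.

## 1. Introduction

There are $n$ bins. In each round a process chooses a bin $I$ and adds a weight $w$ to its load. Let $y_i^t$ be the load of bin $i$ after $t$ rounds minus the average load. The *gap* is $\max_i y_i^t$, and $\|y\|=\max_i|y_i|$.

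A bin is *overloaded* if $y_i\ge0$ and *underloaded* otherwise. Let $\delta$ and $u=1-\delta$ be the current fractions of overloaded and underloaded bins. Let $p_i$ be the probability that $I=i$, given the past.

### Previous results

The processes of Los, Sauerwald and Sylvester [1] add $w_+$ balls to an overloaded bin and $w_-\ge w_+$ balls to an underloaded bin. Their main theorem gives $\|y^t\|=O(\log n)$ with high probability, for every $t$, under either of two conditions.

* **Probability bias** ($\mathcal P_3\cap\mathcal W_2$): $np_i\le1-k_1u$ for overloaded bins, and $np_i\ge1+k_2\delta$ for underloaded bins.
* **Weight bias** ($\mathcal P_2\cap\mathcal W_3$): $w_->w_+$, $np_i\le1$ for overloaded bins, $np_i\ge1$ for underloaded bins, and $p_i$ is non-decreasing from the heaviest bin to the lightest.

The strongest version I know is in [2]. There the bounds on $p_i$ need only hold on average over the $k$ heaviest overloaded bins and over the $k$ lightest underloaded bins, for each $k$. Monotonicity is weakened to the requirement that the $k$ lightest underloaded bins get at least their share of the probability of all underloaded bins. In addition, [2] assumes $np_i=O(1)$ for overloaded bins and $np_i=\Omega(1)$ for underloaded bins.

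Both theorems require a constant bias and constant integer weights. The conclusion of [1] asks for the exact relationship between the gap and a bias tending to zero, and calls this a challenging open problem.

The answer is known for the $(1+\beta)$-choice process, whose gap is $\Theta(\beta^{-1}\log n)$ for $\beta$ bounded away from 1 [3, 4]. Those analyses need a bias at fixed quantiles in every round. They do not apply here, because the bias against the heaviest bin vanishes as $u\to0$. The other results of [1], on filling and caching, were developed further in [5, 6] and are not treated here.

### New results

We allow the pair $(I,w)$ to be chosen by any randomized, history-dependent rule, with real $w\in[1,W]$. Write $\mathbb E_t$ for expectation given the past and $\langle a\rangle=\frac1n\sum_i a_i$. Define
$$r_i=n\,\mathbb E_t[w\mathbf 1_{I=i}],\qquad \mu=\langle r\rangle\in[1,W],\qquad v_i=r_i-\mu .$$
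Thus $v_i/n$ is the drift of $y_i$, and $\langle v\rangle=0$. For $\beta\in(0,1]$, put $v_i^*=-\beta u$ for overloaded bins and $v_i^*=\beta\delta$ for underloaded bins.

We define three classes. Each condition must hold in every round, for some labelling with $y_1\ge\dots\ge y_n$.

* $\mathrm{Maj}(\beta)$: $\sum_{i\le k}v_i\le\sum_{i\le k}v_i^*$ for all $k$.
* $\mathrm{Mon}(\beta)$: the condition of $\mathrm{Maj}(\beta)$, and also $v_1\le\dots\le v_n$.
* $\mathrm{Pt}(\beta)$: unit weights, $v_i\le-\beta u$ for overloaded bins, and $v_i\ge\beta\delta$ for underloaded bins.

The last two classes are contained in the first. Set
$$\sigma=\beta\ \text{ for }\mathrm{Mon}(\beta),\qquad \sigma=\beta^{5/3}\ \text{ for }\mathrm{Pt}(\beta),\qquad \sigma=\beta^2\ \text{ for }\mathrm{Maj}(\beta).$$

**Theorem 1.** There is $C=C(W)$ with the following property. Let $n\ge16$ and $\beta\in(0,1]$. Run a process from one of the three classes, starting from any fixed loads (integer loads for $\mathrm{Pt}$). Then for all $t\ge Cn\|y^0\|/\sigma$ and $\lambda\ge0$,
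$$\Pr\big[\|y^t\|>C(\log n+\lambda)/\sigma\big]\le e^{-\lambda}.$$
In particular, starting from empty bins, this holds for every $t$.

**Theorem 2.** There are absolute constants $c,\beta_0>0$ such that the following holds for $n^{-1/1000}\le\beta\le\beta_0$. Each of the three classes contains a unit-weight process which, started from empty bins, has gap at least $c\sigma^{-1}\log n$ at some deterministic time, with probability $1-o(1)$.

### Relation to the earlier frameworks

Rescale so that $w_+=1$ and $w_-=1+b$. Then $\mu=1+bP_-$, where $P_-$ is the probability of choosing an underloaded bin.

Probability bias with equal weights and $k_1=k_2=\beta$ is exactly $\mathrm{Pt}(\beta)$. Since $1\le\mu\le1+b$, probability bias in general, including the averaged version of [2], implies $\mathrm{Maj}(\min(k_1,k_2))$.

Under weight bias, in either version, $P_-\ge u$. So the $k$ heaviest overloaded bins have average $v_i$ at most $-bu$. Since $\langle v\rangle=0$, the underloaded bins have average $v_i$ at least $b\delta$, and hence so do the $k$ lightest of them. This gives $\mathrm{Maj}(\min(b,1))$. The version in [1] gives $\mathrm{Mon}(\min(b,1))$.

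Theorem 1 therefore contains both earlier theorems, and Theorems 1 and 2 together answer the question of [1]. Two natural members of $\mathrm{Mon}(\beta)$ are the following.

* **$\beta$-Mean-Thinning.** Sample a uniform bin. If it is overloaded, replace it with probability $\beta$ by a fresh uniform sample. Add one ball. Here $v=v^*$, so this process lies in all three classes.
* **$\beta$-Twinning.** Sample a uniform bin. Add weight $1+\beta$ if it is underloaded and weight 1 otherwise.

Both have gap $O(\beta^{-1}\log n)$, and Section 5.1 shows that this is tight for both.

Our extremal process for $\mathrm{Maj}(\beta)$ does not obey the additional cap $np_i=O(1)$ of [2]. For probability bias with that cap, our results place the worst-case exponent between $5/3$ and $2$.

### Method

We use the hyperbolic cosine potential of [3]. From [1] we take the idea that a quadratic potential controls the mean quantile $\delta$. Instead of dividing time into phases, we add a *corrector* to the logarithm of the cosh potential. The sum has negative drift in every round in which it is large.

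**Notation.** Let $\Delta Z=Z^{t+1}-Z^t$ and $\mathcal LZ=n\,\mathbb E_t\Delta Z$. Let $D=\langle y^+\rangle=\langle y^-\rangle$. We write $\mathrm{fr}(\cdot)$ for the fraction of bins with a given property.

## 2. Reduction to a corrector

Call an adapted process $Z$ *$\eta$-tame* if always $|\Delta Z|\le\eta$ and $n\,\mathbb E_t(\Delta Z)^+\le\eta$. Tameness constants add under sums. The first lemma is a variant of Hajek's drift theorem [7].

**Lemma 3.** Let $Z$ be $\eta$-tame and let $0<d\le\eta$. Suppose $\mathcal LZ\le-d$ whenever $Z>z_0$. Put $\theta=d/(8\eta^2)$. Then for $t\ge4n(Z^0-z_0)^+/d$ and $z\ge0$,
$$\Pr[Z^t\ge z_0+z]\le10e^{-\theta z}.$$

*Proof.* Assume $z_0=0$. The function $\psi(z)=e^{\theta z^+}-\theta z^+$ is convex and lies between $\frac12e^{\theta z^+}$ and $e^{\theta z^+}$. By convexity,
$$\Delta\psi(Z)\le\psi'(Z-\eta)\,\Delta Z+\big(\psi'(Z+\eta)-\psi'(Z-\eta)\big)(\Delta Z)^+ .$$
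Put $E=e^{\theta(Z-\eta)^+}$. Then $\psi'(Z-\eta)=\theta(E-1)$, which vanishes if $Z\le0$. Also $\psi(Z)\le2E$. Hence
$$\mathcal L\psi(Z)\le-d\theta(E-1)+\eta\theta E(e^{2\theta\eta}-1)\le d\theta(1-E/2)\le d\theta\big(1-\psi(Z)/4\big).$$
Iterating gives $\mathbb E\psi(Z^t)\le4+e^{-d\theta t/(4n)}\psi(Z^0)\le5$. Apply Markov's inequality. ∎

A round subtracts $w/n$ from every $y_i$ and then adds $w$ to $y_I$. So for convex differentiable $\varphi$,
$$n\,\Delta\langle\varphi(y)\rangle\le w\varphi'(y_I+W)-w\langle\varphi'(y-W)\rangle. \tag{1}$$
Taking expectations,
$$\mathcal L\langle\varphi(y)\rangle\le\langle v\,\varphi'(y+W)\rangle+W\langle\varphi'(y+W)-\varphi'(y-W)\rangle. \tag{2}$$

Let $P_k=\frac1n\sum_{i\le k}v_i$. Summation by parts gives
$$\langle v\,g(y)\rangle=\sum_{k<n}P_k\,\big(g(y_k)-g(y_{k+1})\big). \tag{3}$$
Thus in $\mathrm{Maj}(\beta)$, for every non-decreasing $g$,
$$\langle v\,g(y)\rangle\le\langle v^*g(y)\rangle\le0. \tag{4}$$

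Call an adapted $s\ge0$ a *restoring rate* if $P_k\le-s\min(k,n-k)/n$ for all $k$. We use two choices.

* In $\mathrm{Maj}(\beta)$, $s=\beta u\delta$ is a restoring rate.
* In $\mathrm{Mon}(\beta)$, $s=\langle v^-\rangle$ is a restoring rate. Indeed, $P_k$ is convex in $k$, vanishes at $0$ and $n$, and has minimum $-\langle v^-\rangle$.

**Lemma 4.** Let $0<\alpha\le1/(2W)$, $\Gamma=\langle\cosh\alpha y\rangle$ and $M=\alpha^{-1}\log\Gamma$. In $\mathrm{Maj}(\beta)$ the process $M$ is $2W$-tame. If $s$ is a restoring rate and $\Gamma\ge2$, then
$$\mathcal LM\le-s/12+4W^2\alpha .$$

*Proof.* Let $g(y)=\sinh\alpha y$, let $m=y_{\lceil n/2\rceil}$ be a median, and put $V=\langle|g(y)-g(m)|\rangle$. By (3), $\langle v\,g(y)\rangle\le-sV$.

We claim $|g(m)|\le2V$. By symmetry assume $m>0$. For $y_i<0$, convexity of $g$ on $[0,\infty)$ gives
$$|g(y_i)-g(m)|=g(|y_i|)+g(m)\ge g(m)|y_i|/m.$$
Since $\langle y^-\rangle=\langle y^+\rangle\ge m/2$, the claim follows. Consequently $3V\ge\langle|g(y)|\rangle\ge\Gamma-1$.

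Now $g(y+W)=e^{-\alpha W}g(y)+\sinh(\alpha W)e^{\alpha y}$, and $\langle ve^{\alpha y}\rangle\le0$ by (4). So (2) gives
$$\mathcal L\Gamma\le-\tfrac{\alpha s}{6}(\Gamma-1)+2W\alpha\sinh(\alpha W)\,\Gamma .$$
The drift bound follows from $\Delta M\le\Delta\Gamma/(\alpha\Gamma)$.

The function $M$ is 1-Lipschitz for $\|\cdot\|$, so $|\Delta M|\le W$. By (1), $n(\Delta\Gamma)^+\le\alpha w\,(e^{\alpha y_I}+\langle e^{-\alpha y}\rangle)$. By (4), the expectation of the right side is at most $2\alpha\mu\Gamma$. This proves tameness. ∎

**Proposition 5.** Suppose there are a restoring rate $s$, a constant $C_0=C_0(W)\ge1$, and a $C_0$-tame process $\Psi$ with
$$|\Psi|\le C_0(\|y\|+1/\sigma),\qquad \mathcal L\Psi\le C_0s-\sigma/C_0. \tag{5}$$
Then the conclusion of Theorem 1 holds.

*Proof.* Take $\alpha=\sigma/(96C_0^2W^2)$ and $Z=M+\Psi/(12C_0)$. Then $Z$ is $(2W+1)$-tame. By Lemma 4, $\mathcal LZ\le-\sigma/(24C_0^2)$ whenever $\Gamma\ge2$.

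Since $\|y\|-\alpha^{-1}\log(2n)\le M\le\|y\|$, we have
$$\tfrac12\|y\|-\alpha^{-1}\log(2n)-1/\sigma\le Z\le2\|y\|+1/\sigma .$$
If $\Gamma<2$, then $\|y\|\le\alpha^{-1}\log(4n)$, so $Z\le z_0:=2\alpha^{-1}\log(4n)+1/\sigma$. Also $(Z^0-z_0)^+\le2\|y^0\|$. Lemma 3 now applies, with $d$ and $\theta$ of order $\sigma$. The lower bound on $Z$ transfers the tail bound to $\|y\|$. ∎

## 3. A truncated quadratic potential

The quadratic potential is not tame, so we truncate it by an infimal convolution. Put $A=16W^2/\beta$. For $T\ge A$ define
$$Q_\pm(y)=\min_{a\ge A}\Big\{a+\frac1{2T}\big\langle((\pm y-a)^+)^2\big\rangle\Big\},\qquad Q=Q_++Q_- .$$

**Lemma 6.** In $\mathrm{Maj}(\beta)$, the process $Q$ is $3W$-tame, $0\le Q\le2A+2\|y\|$, and
$$T\,\mathcal LQ\le48W^2u\delta-\tfrac\beta2\min(D,T). \tag{6}$$

*Proof.* Taking $a=A+\|y\|$ gives the size bound. Write $D_T=\min(D,T)$. A minimizer $a_\pm$ either equals $A$ or satisfies $\langle(\pm y-a_\pm)^+\rangle=T$. In both cases,
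$$\langle(y-a_+)^+\rangle\ge D_T-A\delta,\qquad \langle(-y-a_-)^+\rangle\ge D_T-Au .$$

We bound $Q_\pm$ after the round by keeping $a_\pm$ fixed. Apply (2) and (4) to $\varphi(y)=\frac12((\pm y-a_\pm)^+)^2$. The function $\varphi'(y+W)$ vanishes on underloaded bins for the sign $+$, and on overloaded bins for the sign $-$. We obtain
$$T\mathcal LQ_+\le-\beta u\langle(y+W-a_+)^+\rangle+2W^2\,\mathrm{fr}(y>A/2),$$
$$T\mathcal LQ_-\le-\beta\delta\langle(-y-W-a_-)^+\rangle+2W^2\,\mathrm{fr}(y<-A/2).$$
Adding these gives
$$T\mathcal LQ\le-\beta D_T+\beta(2A+W)u\delta+2W^2\,\mathrm{fr}(|y|>A/2).$$
Since $\mathrm{fr}(|y|>A/2)\le\min(1,4D/A)\le4D_T/A$, this proves (6).

For tameness, note that $Q_\pm$ is non-decreasing in each coordinate of $\pm y$. It grows by at most $c$ when all those coordinates grow by $c\ge0$, as one sees by replacing $a$ with $a+c$. Hence $-W/n\le\Delta Q_+\le W$ and $-W\le\Delta Q_-\le W/n$. Finally,
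$$n\,\mathbb E_t(\Delta Q_+)^+\le\mathcal LQ_++W\le2W^2/T+W\le2W.\qquad∎$$

By (6), $Q$ supplies the drift required in (5) when $D$ is large. The three classes differ in what happens when $D$ is small.

## 4. Proof of Theorem 1

In each case we construct a corrector satisfying (5).

### 4.1 The class Maj(β)

Take $T=A$ and $s=\beta u\delta$. Let $Y=\langle\chi(y)\rangle$, where $\chi$ clips its argument to $[-\frac18,\frac18]$. Then $|\Delta Y|\le2W/n$.

Since $n\ge16$, subtracting $w/n$ lowers $\chi(y_i)$ by at least $1/n$ whenever $|y_i|\le\frac1{16}$. Adding $w$ to one bin raises its $\chi$-value by at most $\frac14$. Hence
$$\mathcal LY\le\tfrac14-\mathrm{fr}(|y|\le\tfrac1{16})\le-\tfrac34+32\min(D,A).$$
For $\Psi=Q+\frac{\beta}{64A}Y$, inequality (6) gives $\mathcal L\Psi\le3s-\frac{3\beta}{256A}$. So (5) holds with $\sigma=\beta^2$.

### 4.2 The class Mon(β)

Take $s=\langle v^-\rangle=\frac12\langle|v|\rangle$, $K=24A$ and $T=384W^2K$. Let $\varphi(y)=y^2/(2K)$ for $|y|\le K$ and $\varphi(y)=|y|-K/2$ otherwise. Put $Y=\langle\varphi(y)\rangle$. Then $0\le Y\le\|y\|$ and $|\Delta Y|\le2W/n$.

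For $|e|\le W$,
$$\varphi(y+e)\ge\varphi(y)+\varphi'(y)e+\frac{e^2}{2K}\mathbf 1_{|y|\le K/2}.$$
Since $w\ge1$, we have $n\,\mathbb E_t(\Delta y_i)^2\ge r_i/4\ge(1-v_i^-)/4$. Using $|\varphi'|\le1$,
$$\mathcal LY\ge-2s+\frac{\mathrm{fr}(|y|\le K/2)-s}{8K}\ge-3s+\frac{\mathbf 1_{D\le K/8}}{16K}.$$

By (6) and $u\delta\le\frac14$, we always have $\mathcal LQ\le\frac1{32K}$. If $D>K/8=3A$, then (6) gives $\mathcal LQ\le-\frac1{32K}$. So in either case $\Psi=Q-Y$ satisfies $\mathcal L\Psi\le3s-\frac1{32K}$. Thus (5) holds with $\sigma=\beta$.

### 4.3 The class Pt(β)

Here $W=1$. Take $T=A=16/\beta$, $s=\beta u\delta$ and $L=2\beta^{-1/3}$, so that $2\le L\le A$.

Let $m$ be the current total load. Let $\nu$ be the fraction of bins that pass from overloaded to underloaded in the coming round. Loads are integers, so a bin can do this only by moving from $y_i=0$ to $y_i=-1/n$. This requires $n\mid m$.

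**Small $D$ forces many crossings.** Let $f(y)=y-y^2/(2L)$ for $y\le L$ and $f(y)=L/2$ for $y>L$. This function is concave and non-decreasing on $\mathbb R$. Put
$$F(y)=f(|y|)+2\cdot\mathbf 1_{y<0}.$$
Bin $i$ moves to $y_i'=y_i+\xi-1/n$, where $\xi$ is Bernoulli with mean $p_i$.

* If $i$ is overloaded, then $p_i\le1/n$, $F(y_i)=f(y_i)$, and $F(y_i')\le f(y_i')+3\cdot\mathbf 1_{y_i'<0}$.
* If $i$ is underloaded, then $p_i\ge1/n$, $F(y_i)=f(-y_i)+2$, and $F(y_i')\le f(-y_i')+2$. The last inequality uses $y_i'<1$ and $f(z)-f(-z)=2z$ on $[0,1]$.

In each case, replacing $p_i$ by $1/n$ can only increase the expectation of the $f$-term. The step then has mean zero and variance $\frac1n(1-\frac1n)$. So the expected change of the $f$-term is at most 0 by concavity. It is at most $-1/(4Ln)$ if $|y_i|\le L-1$.

Since $\mathrm{fr}(|y|\le L-1)\ge1-4\min(D,L)/L$, we get
$$n\,\mathbb E_t\big[\Delta\langle F(y)\rangle-3\nu\big]\le-\frac1{4L}+\frac{\min(D,L)}{L^2}. \tag{7}$$

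**Simultaneous crossings take time to undo.** Put
$$\Phi(u)=\int_0^ua(1-a)\,da,\qquad \vartheta=\frac{(m-1)\bmod n}{16Ln}.$$

If $n\mid m$, no underloaded bin becomes overloaded, so $\Delta u=\nu$. The quantity $\Phi(u+\nu)-\Phi(u)$ is concave in $u\in[0,1-\nu]$, so it is at least its value $\nu^2/2-\nu^3/3$ at the endpoints. Hence $\Delta\Phi(u)\ge\nu^2/6$. Also $\Delta\vartheta=\frac1{16Ln}-\frac1{16L}$, and $3\nu-36L\nu^2\le\frac1{16L}$.

If $n\nmid m$, then $\nu=0$, $\Delta\vartheta=\frac1{16Ln}$, and $\Delta u\in\{0,-1/n\}$. Since $\delta\ge1/n$, we have $\Delta\Phi(u)\ge-u(\delta+1/n)/n\ge-2u\delta/n$.

In both cases, deterministically,
$$n\big(3\nu-216L\,\Delta\Phi(u)+\Delta\vartheta\big)\le432L\,u\delta+\frac1{16L}. \tag{8}$$

**The corrector.** Let $Y=\langle F(y)\rangle-216L\,\Phi(u)+\vartheta$. Adding (7) and (8),
$$\mathcal LY\le432L\,u\delta-\frac3{16L}+\frac{\min(D,L)}{L^2}.$$
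We have $|Y|=O(L)$. Moreover $\Delta\langle F(y)\rangle\le2/n+2\nu$, so (8) gives $n\Delta Y\le O(L)$. Hence $Y$ is $O(L)$-tame.

Put $\Psi=Q+\frac{\beta^2L^2}{32}Y$. Since $\beta^2L^3=8\beta$, the second summand is bounded and $O(1)$-tame. Inequality (6) reads $\mathcal LQ\le3s-\frac{\beta^2}{32}\min(D,A)$. Therefore
$$\mathcal L\Psi\le111\,s-\tfrac3{256}\beta^{5/3}.$$
So (5) holds with $\sigma=\beta^{5/3}$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Throughout this section $n$ is large and $\beta_0$ is a sufficiently small constant.

### 5.1 A fluctuation lemma and the monotone case

**Lemma 7.** Let $\rho>0$ be at most a small absolute constant, and let $H=\lceil(8\rho)^{-2}\log n\rceil$. In each of $Hn$ independent rounds, at most one bin is *marked*. Suppose each of $\lfloor\sqrt n\rfloor$ given bins is marked with probability in $[\frac1{2n},\frac1n]$ in each round, and expects at least $(1-\rho)H$ marks. Then, with probability $1-o(1)$, one of them gets at least $H+\frac{\log n}{100\rho}$ marks.

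*Proof.* We use Kolmogorov's lower exponential bound [8, Theorem 5.2.2]. It gives absolute constants $x_0,c_1>0$ such that a sum of independent Bernoulli variables with variance $V$ exceeds its mean by $x\sqrt V$ with probability at least $e^{-x^2}$, whenever $x_0\le x\le c_1\sqrt V$.

Here $V\ge H/4$. Take $x=\frac12\sqrt{\log n}$. Each given bin exceeds its mean by $\frac{\log n}{32\rho}$ with probability at least $n^{-1/4}$. Bin counts of independent balls are negatively associated [9], so all the bins fail with probability at most $(1-n^{-1/4})^{\lfloor\sqrt n\rfloor}=o(1)$. Finally, $\rho H\le\frac{\log n}{64\rho}+\rho$. ∎

As in [3], the lower bound for $\mathrm{Mon}(\beta)$ follows at once. In $\beta$-Mean-Thinning, each ball independently goes to a uniform bin with probability $1-\beta$. Treat these balls as marks and take $\rho=\beta$.

For $\beta$-Twinning, mark every sample and take $\rho=4\beta$. The average load is at most $(1+\beta)H$, so the gap is at least $\frac{\log n}{400\beta}-\beta H=\Omega(\beta^{-1}\log n)$.

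### 5.2 The construction for Pt and Maj

We first give the idea for $\mathrm{Pt}(\beta)$. A *reservoir* of $\varepsilon n$ bins sits about $1/\beta$ below the mean. The other bins then sit about $L=\varepsilon/\beta$ above it. Once every $n$ rounds, about $n/L$ of them become underloaded, and they are refilled within about $n/L$ rounds. The time average of $u$ is thus about $\varepsilon+L^{-2}$, which can be made of order $\beta^{2/3}$. A few special bins are given only the minimum permitted drift, of order $\beta u$.

We treat both classes together, with $h=0$ for $\mathrm{Pt}$ and $h=1$ for $\mathrm{Maj}$.

**Parameters.** Let $c_0=\frac18\Pr[\mathcal N(0,1)\ge36]$ and set
$$\kappa=\frac{8\beta}{c_0},\qquad \tau=\begin{cases}\lceil n\kappa^{1/3}\rceil/n&h=0,\\1&h=1,\end{cases}\qquad\varepsilon=\frac\kappa\tau,\qquad J=\lceil n^{0.1}\rceil .$$
Then $\kappa\le\varepsilon\le\kappa^{2/3}$ and $\beta\varepsilon=\Theta(\sigma)$.

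**Blocks.** Place the first ball uniformly. Block $k\ge1$ consists of the rounds that begin with total load $(k-1)n+1,\dots,kn$. During block $k$, a bin is overloaded exactly when its load is at least $k$. The first $\tau n$ rounds of a block form its *window*.

**Groups.** Let $n_k=n$ for all integers $k\le J$. For $k\ge J$ let $n_{k+1}=\max(n_k-\lfloor n^{0.8}\rfloor,\lceil\varepsilon n\rceil)$. Using fixed bin labels, put
$$q_k=n_k/n,\qquad R_k=\{1,\dots,n_k\},\qquad B_k=[n]\setminus R_k .$$
Let $S$ be the last $\lfloor\sqrt n\rfloor$ bins.

**Marks.** Independently in each round, mark at most one bin. In block $k$, the probability of marking bin $i$ is $1/n$ times the following entry.

| | in the window | after the window |
|---|---|---|
| $i\in R_k$ | $1-\varepsilon$ | $1-\kappa$ |
| $i\in B_k\setminus S$ | $0$ | $1-2\beta q_k$ |
| $i\in B_k\cap S$ | $1-\beta(2q_k+(1-h)\tau)$ | $1-2\beta q_k$ |

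**Allocation.** If a bin is marked, it receives the ball. The remaining probability is distributed by the first applicable rule.

1. If $y=0$, make the total distribution uniform.
2. If $k\le J$, split it equally among the underloaded bins.
3. Raise the total probability of each underloaded bin of $R_k$ to $(1+\beta)/n$. Split the rest, called the *spare* probability, equally within the first nonempty set among: the underloaded bins of $B_k$; the bins of $B_k$ with load less than $k+h$; the underloaded bins of $R_k$.

If this prescription is ever infeasible or violates the class condition, *abort*: use $\beta$-Mean-Thinning from that round on. The resulting process always belongs to the required class.

Rules 1 and 2 never cause an abort. Indeed, under rule 2 we have $v_i=-\kappa'$ for overloaded bins and $v_i=\kappa'\delta/u$ for underloaded bins, where $\kappa'\in\{\kappa,\varepsilon\}$.

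### 5.3 Analysis

**Proposition 8.** With probability $1-o(1)$, the following holds in every block $k\le2n^{0.2}$. There is no abort, and all bins of $B_k$ have load at least $k+h$ at the end of the window.

*Proof.* We use induction on $k$. Each estimate below is asserted on the event that no earlier failure occurred, and fails with probability $n^{-\omega(1)}$. A union bound then finishes the proof. Marks are defined in all rounds, even after an abort, so they remain independent.

We use three facts.

* By Theorem 1, we may assume $\|y\|\le n^{0.01}$ throughout.
* There are $O(n^{1.2})$ rounds. By the Azuma and McDiarmid inequalities, deviations greater than $n^{0.7}$ have probability $n^{-\omega(1)}$. This applies to martingales with bounded steps, and to functions that change by at most 2 when the mark of one round changes.
* We have $\beta n_k\ge\beta^2n\ge n^{0.998}$ and $n_{k-J}-n_k\le2n^{0.9}$.

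Let $z_i(k)$ be the load of bin $i$ at the start of block $k$, minus $k$. Then $\sum_iz_i(k)=1-n$. Let $N_i(k)$ be the number of marks of bin $i$ in block $k$.

**Step 1: the reservoir is not too deep.** Define $U_i(1)=0$ and $U_i(k+1)=(U_i(k)+N_i(k)-1)^+$. Equivalently,
$$U_i(k)=\max_{0\le j<k}\ \sum_{l=k-j}^{k-1}(N_i(l)-1).$$
In block $k$, an unmarked ball goes only to a bin of load at most $k$. So $z_i(k+1)\le\max(z_i(k),1)+N_i(k)-1$, and by induction $z_i(k)\le1+U_i(k)$.

Let $N$ be a sum of independent Bernoulli variables with mean at most $1-d$. For $0<\theta\le d\le1$,
$$\mathbb Ee^{\theta(N-1)}\le e^{\theta^2-d\theta}\le1. \tag{9}$$
By the maximal inequality for non-negative supermartingales, a walk with independent increments $N-1$ of this kind has expected maximum at most $1/\theta$.

For $i\notin S$ we can take $d=\kappa$ in every block, so $\mathbb EU_i(k)\le1/\kappa$.

For $i\in B_{k-J}\setminus S$ we can take $d=\tau$ in the last $J$ blocks. The terms with $j\le J$ then contribute at most $1/\tau$ to $\mathbb EU_i(k)$. By (9) with $\theta=\kappa$, the terms with $j>J$ contribute at most $e^{J(\kappa^2-\tau\kappa)}/\kappa\le1$. So $\mathbb EU_i(k)\le2/\tau=2\varepsilon/\kappa$.

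The sum $\sum_{i\notin S}U_i(k)$ therefore has mean at most $(n_{k-J}+2n_k)/\kappa$. By concentration it is at most $4n_k/\kappa$. Since $n\le n_k/\kappa$,
$$\sum_iz_i(k)^-\le n+\sum_iz_i(k)^+\le2n+4n_k/\kappa+n^{0.51}\le7n_k/\kappa .$$
Hence at most $n_k/2$ bins have $z_i(k)<-14/\kappa$.

**Step 2: there is enough spare probability.** Let $k>J$ and $\ell=\lceil\kappa^{-2}\rceil\le J$. By Step 1, at least $n_k/3$ bins of $R_k$ have $z_i(k-\ell)\ge-14/\kappa$.

Such a bin is overloaded throughout block $k$ if it gets at least $\ell+14/\kappa$ marks in blocks $k-\ell,\dots,k-1$. These marks are independent of $z(k-\ell)$. Their number has mean at least $\ell(1-2\kappa)\ge\ell-4/\kappa$ and variance at least $1/(4\kappa^2)$. The threshold is thus at most 36 standard deviations above the mean.

By the Berry–Esseen theorem, the threshold is reached with probability at least $4c_0$ when $\beta_0$ is small. By concentration, at least $c_0n_k$ bins of $R_k$ are overloaded throughout block $k$.

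Let $\kappa'=\varepsilon$ in the window and $\kappa'=\kappa$ after it. Before the spare probability is assigned, $R_k$ has total probability at most
$$q_k(1+\beta-c_0\kappa')\le q_k(1-c_0\kappa'/2).$$
So rule 3 is feasible. In the window, the spare probability is at least
$$\pi_k:=|B_k|/n+c_0\varepsilon q_k/2-n^{-1/2}.$$
Since $c_0\tau\varepsilon/2=4\beta$,
$$\tau n\pi_k\ge\tau|B_k|+4\beta n_k-\sqrt n. \tag{10}$$

**Step 3: the demand is small.** We claim that
$$\Lambda_k:=\sum_{i\in B_k}(h-z_i(k))^+\le\tau|B_k|+3\beta n_k. \tag{11}$$
The $O(n^{0.9})$ bins in $S\cup(B_k\setminus B_{k-J})$ contribute $O(n^{0.91})$. By the induction hypothesis, each other bin contributes at most 1. This proves (11) when $h=1$, since then $\tau=1$.

Now let $h=0$ and $i\in B_{k-J}\setminus S$. In each block $l\in[k-J,k)$, bin $i$ reaches load at least $l$ within the window, and all its marks come afterwards. So $z_i(l+1)\ge z_i(l)^++N_i(l)-1$. Define
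$$X_0=0,\qquad X_{j+1}=(X_j-1)^++N_i(k-J+j).$$
Then $z_i(k)\ge X_J-1$, so bin $i$ contributes only if $X_J=0$.

To bound the probability of this event from above, replace the $N_i(l)$ by stochastically smaller i.i.d. variables with law $\mathrm{Bin}\big((1-\tau)n,(1-2\beta q_{k-J})/n\big)$. Their mean is $1-d$, where $\tau\le d\le\tau+2\beta q_{k-J}$. The modified chain is stochastically increasing in $j$, and
$$\mathbb EX_{j+1}-\mathbb EX_j=\Pr[X_j=0]-d.$$
The sequence $(X_j-1)^+$ obeys the recursion of Step 1, so $\mathbb EX_J\le1+1/\tau$. Summing over $j<J$ gives
$$\Pr[X_J=0]\le d+\frac2{\tau J}\le\tau+2\beta q_k+O(n^{-0.09}).$$
The number of bins with $X_J=0$ is a function of the marks with differences at most 2. Concentration now proves (11).

**Step 4: there is no abort, and the demand is met.** In any round of the window, the number of underloaded bins in $B_k$ is at most $\Lambda_k$ if $h=0$. It is at most $|B_k\setminus B_{k-1}|\le n^{0.8}$ if $h=1$.

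By (10) and (11), in both cases this number is at most $n\pi_k/2$ and at most $n_k+(1-h)\tau n$. So each such bin has probability at least $2/n$, and $u\le2q_k+(1-h)\tau$.

It follows that every underloaded bin has $v_i\ge\beta$, and every overloaded bin has marking probability at most $(1-\beta u)/n$. If $h=0$, overloaded bins receive no other probability, so the condition of $\mathrm{Pt}(\beta)$ holds.

If $h=1$, the only overloaded bins that receive other probability have load exactly $k$, the least overloaded load. Order the bins of load $k$ by increasing $v_i$. The sequence $v_i-v_i^*$ is then non-positive up to some index and non-negative afterwards, and it sums to zero. So its prefix sums are non-positive, which is the condition of $\mathrm{Maj}(\beta)$. Thus there is no abort in the window.

While some bin of $B_k$ has load less than $k+h$, each ball placed with the spare probability reduces the remaining demand by one. Rule 1 can apply only in the last round of a block. By (10), (11) and Azuma's inequality, the window contains at least $\tau n\pi_k-2n^{0.7}\ge\Lambda_k$ spare balls. So all bins of $B_k$ have load at least $k+h$ at the end of the window.

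After the window, $B_k$ has no underloaded bin and $u\le q_k$. The same check shows that there is no abort in the rest of the block. ∎

**Completing the proof of Theorem 2.** Let $k_1$ be the first block with $n_{k_1}=\lceil\varepsilon n\rceil$. Then $k_1\le(1+o(1))n^{0.2}$. By Proposition 8, every $i\in S$ has $z_i(k_1+1)\ge-1$.

In every later block, $q_k\le2\varepsilon$ and $(1-h)\tau^2\le2\varepsilon$. So each bin of $S$ expects
$$1-2\beta q_k-\beta(1-h)\tau^2\ge1-\rho$$
marks per block, where $\rho=6\beta\varepsilon$.

Apply Lemma 7 to the next $H\le n^{0.01}$ blocks. With probability $1-o(1)$ there is no abort, so every mark is a ball, and some $i\in S$ has
$$z_i(k_1+H+1)\ge\frac{\log n}{100\rho}-1 .$$
At the start of a block $y_i\ge z_i$, and $\rho=\Theta(\sigma)$. The gap at that time is therefore $\Omega(\sigma^{-1}\log n)$. ∎
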